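\documentclass[12pt,reqno]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\av}{\operatorname{Av}}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{rmk}{Remark}

\begin{document}
\title{Non-geodesic limit shapes for stationary first passage percolation on virtually nilpotent groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Auffinger and Gorski realized every conjugation-invariant Carnot--Carath\'eodory metric as a scaling limit of stationary first passage percolation on a virtually nilpotent Cayley graph. We prove that \emph{every} homogeneous left-invariant metric on the associated graded Lie group, geodesic or not, is such a limit. We also determine all possible time constants, with no moment assumption, and locate the point at which the new limits disappear. If the group has growth degree $D$ and is not virtually abelian, every possible time constant is attained with $D-1$ finite moments. In contrast, nondegenerate weights in the Lorentz space $L^{D-1,1}$ that are ergodic under the nilpotent subgroup always have a time constant, and it is Carnot--Carath\'eodory. No weaker tail condition guarantees that a time constant exists.
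\end{abstract}

\section{Introduction}
\subsection{Main result}

In first passage percolation (FPP) one puts random lengths on the edges of a graph and studies the resulting distance $T$; see \cite{ADH} for a survey. On $\Z^d$, sufficiently integrable ergodic weights make $T$ asymptotic to a seminorm \cite{CD,Boivin}. H\"aggstr\"om and Meester \cite{HM} proved that stationary weights can produce any norm.

For a virtually nilpotent group $\Gamma$, Pansu's theorem \cite{Pansu} replaces $\R^d$ by a graded nilpotent Lie group $G_\infty$. Shape theorems in this setting are due to Benjamini and Tessera \cite{BT} for i.i.d.\ weights, to Cantrell and Furman \cite{CF} for ergodic weights bounded above and below, and to Coletti and de Lima \cite{CdL} under a tail bound on passage times. The limit in all these theorems is a Carnot--Carath\'eodory metric. Conversely, Auffinger and Gorski \cite{AG} showed that each conjugation-invariant Carnot--Carath\'eodory metric is the pointed Gromov--Hausdorff limit of a stationary FPP on any given Cayley graph of $\Gamma$.

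Norms have a wider analogue on $G_\infty$, namely the \emph{homogeneous metrics}: those which are left-invariant and scale under dilations. The Carnot--Carath\'eodory metrics are the geodesic ones among them. As $T$ is a path metric, one might expect its limits to be geodesic. Our main theorem shows otherwise, and removes both hypotheses on the metric from the theorem of \cite{AG}. Throughout, $\Gamma$ is an infinite finitely generated virtually nilpotent group of growth degree $D$, and $E$ is the edge set of an arbitrary Cayley graph of $\Gamma$.

\begin{thm}\label{main}
For every homogeneous metric $\rho$ on $G_\infty$ there are ergodic stationary weights $w:E\to(0,\infty)$, with finite moments of all orders $p<D-1$, such that almost surely
\[ \Big(\Gamma,\frac1nT\Big)\longrightarrow(G_\infty,\rho) \]
in the pointed Gromov--Hausdorff sense. If $\rho$ is Carnot--Carath\'eodory, the weights can be taken between two positive constants.
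\end{thm}

Gromov--Hausdorff convergence records only the isometry type of the limit. The \emph{time constant}, defined in Section \ref{defs}, is the limit in probability of $T/n$ in the natural coordinates. Time constants can be classified completely.

\begin{thm}\label{classification}
A function $\rho:G_\infty\times G_\infty\to[0,\infty)$ is the time constant of some stationary weights if and only if it is a conjugation-invariant homogeneous pseudo-metric. In that case the weights can be chosen to be a factor of i.i.d., to have $\E w(e)^{D-1}<\infty$, and to satisfy the weak shape theorem with limit $\rho$. If $\rho$ is a metric, they can in addition be bounded below by a positive constant.
\end{thm}

The exponent $D-1$ is best possible. Write $w\in L^{p,1}$ if $\int_0^\infty\Prob(w(e)>t)^{1/p}\,dt<\infty$ for every edge $e$. Any finite moment of order greater than $p$ implies this. Below, $N$ is a torsion-free nilpotent normal subgroup of finite index.

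\begin{thm}\label{rigidity}
Suppose that $\Gamma$ is not virtually abelian, and let $w\in L^{D-1,1}$ be stationary.
\begin{enumerate}
\item[(a)] If $w$ has a time constant which is a metric, then this metric is Carnot--Carath\'eodory.
\item[(b)] If $w$ is $N$-ergodic and nondegenerate, then it has a Carnot--Carath\'eodory time constant and satisfies the weak shape theorem.
\item[(c)] If in (b) we also have $w\in L^{D,1}$, then the strong shape theorem holds.
\end{enumerate}
\end{thm}

\begin{thm}\label{sharp}
Suppose that $\Gamma$ is not virtually abelian, and let $Z\ge0$ be any finite random variable with $\int_0^\infty\Prob(Z>t)^{1/(D-1)}dt=\infty$. There are factor of i.i.d.\ weights, bounded below by a positive constant, which satisfy $\Prob(w(e)>t)\le\Prob(Z>t)$ for all large $t$ and have no time constant.
\end{thm}

Theorems \ref{classification} and \ref{rigidity}(a), with the bounded weights of \cite{AG}, give the following.

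\begin{cor}
A conjugation-invariant homogeneous metric is the time constant of stationary weights with finite $p$-th moments if and only if it is Carnot--Carath\'eodory or $p\le D-1$.
\end{cor}

As an illustration take the integer Heisenberg group, for which $D=4$. Here $G_\infty$ is $\R^3$ with the product $(a,b,c)*(a',b',c')=(a+a',b+b',c+c'+\frac12(ab'-a'b))$. The Kor\'anyi gauge
\[ \big((a^2+b^2)^2+16c^2\big)^{1/4} \]
defines a homogeneous metric \cite{Cygan} which is not geodesic. On every Cayley graph, this metric is the time constant of stationary weights with three finite moments, and of no stationary weights with $3+\epsilon$ finite moments.

Theorem \ref{rigidity}(c) is the nilpotent counterpart of the theorems of Boivin \cite{Boivin} and Bj\"orklund \cite{Bj}; the possibility of relaxing boundedness is raised in \cite{CF}. The strong shape theorem of \cite{CdL} assumes a bound $\Prob(T(1,x)\ge t)\le f(t)$ for all $x$ and $t>C|x|$, where $\int^\infty t^{D-1}f(t)\,dt<\infty$. This forces $D$ finite moments of the passage times. Part (b) has a weaker conclusion, and by Theorem \ref{sharp} its tail hypothesis is the optimal one. We do not address which shapes come from i.i.d.\ weights.

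\subsection{Definitions, notations, and background}\label{defs}

Let $d$ be the graph distance and $|x|=d(1,x)$. Closed balls are denoted $B(x,r)$, with $B(r)=B(1,r)$, and $\av_Y$ is the average over a finite set $Y$. For each $u\in\Gamma$ fix a $d$-geodesic $\gamma_u$ from $1$ to $u$. The letters $c,C$ denote positive constants that may change from line to line.

Given weights $w:E\to[0,\infty)$, the time of a path is the sum of its weights, and $T(x,y)$ is the infimum of the times of paths from $x$ to $y$. We put $\omega(z)=\max_{e\ni z}w(e)$. The words \emph{stationary} and \emph{ergodic} refer to the left action of $\Gamma$, while \emph{$N$-stationary} and \emph{$N$-ergodic} refer to that of $N$. A \emph{factor of i.i.d.}\ is a $\Gamma$-equivariant function of an i.i.d.\ field indexed by $\Gamma$.

Identify the Mal'cev completion of $N$ with its Lie algebra $\g$ by the exponential map. Write $\g=V_1\oplus\dots\oplus V_\nu$, where $V_i\oplus\dots\oplus V_\nu$ is the $i$-th term of the lower central series. Let $\delta_t$ be multiplication by $t^i$ on $V_i$, let $\pi$ be the projection to $V_1$, and set $\|g\|=\max_i|g_i|_2^{1/i}$. The group $G_\infty$ is the same vector space with the graded product $*$ and identity $0$. By the Baker--Campbell--Hausdorff formula,
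\begin{equation}\label{bch}
\delta_{1/t}\big((\delta_tg)(\delta_th)\big)=g*h+O(1/t)
\end{equation}
uniformly for $t\ge1$ and bounded $g,h$. We use three classical facts \cite{Gui,Pansu,Br}: $\pi(N)$ is a lattice in $V_1$; we have $c|x|\le\|x\|\le C|x|$ on $N$; and $|B(r)|/r^D$ has a positive finite limit, where $D=\sum i\dim V_i$. If $\Gamma$ is virtually abelian then $G_\infty=V_1$. Otherwise $D\ge4$.

Fix a set $Q\ni1$ of coset representatives for $N$, and write $x=\bar xq$ with $\bar x\in N$, $q\in Q$. Put $\sigma_nx=\delta_{1/n}\bar x$, and write $x_n\leadsto g$ when $\sigma_nx_n\to g$. By \eqref{bch} and the cocompactness of $N$, every $g$ is such a limit of points of $N$. Also, uniformly on $B(Mn)$ for each fixed $M$,
\begin{equation}\label{compare}
c\,d(x,y)/n-o(1)\le\|(\sigma_nx)^{-1}*\sigma_ny\|\le C\,d(x,y)/n+o(1).
\end{equation}
Conjugation by $a\in\Gamma$ extends to an automorphism $A_a$ of $\g$. The maps $\theta_a=\lim_{t\to\infty}\delta_{1/t}A_a\delta_t$ define an action of $\Gamma/N$ on $G_\infty$ by graded automorphisms, and $x_n\leadsto g$ implies $ax_n\leadsto\theta_ag$.

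A \emph{homogeneous pseudo-metric} is a continuous left-invariant pseudo-metric $\rho$ on $G_\infty$ with $\rho(\delta_tg,\delta_th)=t\rho(g,h)$. We abbreviate $\rho(g)=\rho(0,g)$. By compactness $\rho(g)\le C\|g\|$, and $\rho(g)\ge c\|g\|$ if $\rho$ is a metric. We call $\rho$ \emph{conjugation-invariant} if every $\theta_a$ preserves it. For a norm $\Phi$ on $V_1$, the \emph{Carnot--Carath\'eodory metric} $d_\Phi$ is the infimum of $\int\Phi(v(t))\,dt$ over absolutely continuous curves with left-translated velocity $v(t)\in V_1$. It is homogeneous and geodesic, and $d_\Phi(g,h)\ge\Phi(\pi h-\pi g)$, with equality when $g^{-1}*h\in V_1$. When $G_\infty=V_1$ we also allow seminorms $\Phi$.

A deterministic function $\rho$ is the \emph{time constant} of $w$ if
\[ T(x_n,y_n)/n\to\rho(g,h)\ \text{ in probability whenever } x_n\leadsto g,\ y_n\leadsto h, \]
the sequences being deterministic. Set $\Delta_n(x,y)=|T(x,y)/n-\rho(\sigma_nx,\sigma_ny)|$. For continuous $\rho$, passing to subsequences shows that the definition is equivalent to
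\begin{equation}\label{unifprob}
\max_{x,y\in B(Mn)}\Prob(\Delta_n(x,y)>\epsilon)\to0\qquad\text{for all }M,\epsilon>0.
\end{equation}

The \emph{strong shape theorem} is the statement that almost surely $\max_{x,y\in B(Mn)}\Delta_n(x,y)\to0$ for every $M$. If $\rho$ is a homogeneous metric, it implies pointed Gromov--Hausdorff convergence, since for large $n$ a path from $1$ needs time $cMn$ to leave $B(Mn)$.

A set $Y\subset\Gamma$ has \emph{density zero} if $|Y\cap B(n)|=o(n^D)$. The \emph{weak shape theorem} is the statement that almost surely, for every $\epsilon>0$,
\[ \{x:|T(1,x)-\rho(\bar x)|>\epsilon|x|\}\quad\text{has density zero.} \]
For weights bounded below, it places the $T$-ball of radius $t$ between the $\rho$-balls of radii $(1\pm\epsilon)t$, up to $o(t^D)$ vertices. Convergence of this kind goes back to \cite{CD}. Finally, $w$ is \emph{nondegenerate} if for some $c>0$ the set $\{x:T(1,x)<c|x|\}$ almost surely has density zero. This is plainly necessary for the conclusion of Theorem \ref{rigidity}(b).

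\subsection{Proof strategy and organization of the paper}

All our realization results come from the next theorem. Given $\rho$, call weights \emph{admissible} if they are an $N$-equivariant function of an i.i.d.\ field indexed by $\Gamma$, and this function is $\Gamma$-equivariant in case $\rho$ is conjugation-invariant.

\begin{thm}\label{reduced}
Let $\rho$ be a homogeneous pseudo-metric.
\begin{enumerate}
\item[(i)] If $\Gamma$ is not virtually abelian, there are admissible weights with $\E w(e)^{D-1}<\infty$ which have time constant $\rho$ and satisfy the weak shape theorem.
\item[(ii)] If moreover $\rho$ is a metric, there are positive admissible weights, with finite moments of all orders $p<D-1$, for which $(\Gamma,T/n)\to(G_\infty,\rho)$ almost surely in the pointed Gromov--Hausdorff sense.
\item[(iii)] If $\rho$ is Carnot--Carath\'eodory or $\Gamma$ is virtually abelian, there are bounded admissible weights satisfying the strong shape theorem with limit $\rho$.
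\end{enumerate}
In (i) and (iii), the weights are bounded away from zero when $\rho$ is a metric.
\end{thm}

\begin{proof}[Proof of Theorem \ref{main} given Theorem \ref{reduced}]
Take $w$ from (iii) if $\rho$ is Carnot--Carath\'eodory, and from (ii) otherwise. Its law $\mu$ is $N$-invariant and $N$-ergodic. The law $\mu'=|Q|^{-1}\sum_{q\in Q}q_*\mu$ is $\Gamma$-invariant. It is ergodic because it agrees with $\mu$ on $\Gamma$-invariant events. Translating the weights by $q$ amounts to moving the base point to $q^{-1}$, which does not affect the limit.
\end{proof}

\begin{rmk}
This averaging explains why conjugation invariance appears in Theorem \ref{classification} and not in Theorem \ref{main}: in fixed coordinates one sees a random conjugate of $\rho$. That $N$-ergodic components can have different but isometric limits was observed in \cite{CdL}.
\end{rmk}

The constructions of \cite{HM,AG} scatter fast paths at all scales, and a traveller may join or leave them anywhere. We instead surround each fast path with a wall of heavy edges, so that it is useful only when followed from end to end. The cost of such a \emph{tunnel} can be set to the desired distance between its endpoints, whether or not these have a midpoint. A tunnel of length $L$ needs a wall that costs about $L$ to cross, and tunnels of this length occupy roughly a fraction $L^{1-D}$ of the graph. This accounts for the exponent $D-1$. In the other direction, weights in $L^{D-1,1}$ cannot wall off any long path, and this forces midpoints to exist. The mechanism is the one by which curves in $\R^D$ have positive $p$-capacity exactly when $p>D-1$.

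Sections \ref{construction} and \ref{analysis} prove Theorem \ref{reduced}(i) and (ii). Section \ref{restrictions} proves the necessity in Theorem \ref{classification}, and Theorem \ref{rigidity}. Section \ref{highways} proves Theorem \ref{reduced}(iii), which with (i) gives the rest of Theorem \ref{classification}. Section \ref{counter} proves Theorem \ref{sharp}. The appendices contain four lemmas that are independent of these sections.

\section{Construction of the edge weights when $\Gamma$ is not virtually abelian}\label{construction}

Here $D\ge4$. Lemma \ref{metric} in Appendix \ref{appmetric} provides an $N$-invariant metric $R$ on $\Gamma$ and a constant $K\ge1$ such that
\begin{equation}\label{Rlimit}
R\le Kd,\qquad R(x,y)/n-\rho(\sigma_nx,\sigma_ny)\to0\ \text{ uniformly on each }B(Mn).
\end{equation}
It is $\Gamma$-invariant if $\rho$ is conjugation-invariant, and $R\ge cd$ if $\rho$ is a metric. Our aim is to make $T$ imitate $R$.

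\subsection{Placing the tunnels}

Let $r_*,C_*$ be the constants of Lemma \ref{detour}, and fix $k_0\ge2$ with $2^{k_0}>r_*$. Let $(L_k)_{k\ge k_0}$ be a strictly increasing sequence of powers of $32$ with $L_k\ge32^k$. Except in Section \ref{counter}, we only need $L_k=32^k$. Define the integers
\[ s_k=4^{-k}L_k,\qquad r_k=16^{-k}L_k. \]
Independently for each triple $(k,a,u)$ with $k\ge k_0$, $a\in\Gamma$ and $L_k/2\le|u|\le64L_k$, declare $a\gamma_u$ to be a \emph{candidate of rank $k$} with probability $\sqrt k\,L_k^{-2D}$. Different triples count as different candidates. For $x\in\Gamma$ and $1\le r\le L_k$,
\begin{equation}\label{near}
\Prob(\text{a candidate of rank $k$ meets }B(x,r))\le C_1\sqrt k\,(r/L_k)^{D-1},
\end{equation}
where $C_1$ depends only on the graph. Indeed, there are at most $CL_k^D$ choices of $u$. For each of them, $a$ must carry one of $CL_k/r$ evenly spaced points of $\gamma_u$ into $B(x,2r)$, which leaves at most $CL_kr^{D-1}$ choices of $a$.

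A candidate of rank $k$ is \emph{discarded} if some other candidate, of rank $j\ge k$, comes within distance $3s_j$ of it. The remaining candidates are the \emph{tunnels}. A candidate of rank $k\le j$ is covered by $C4^j$ balls of radius $s_j$. By \eqref{near} and independence, its conditional probability of being discarded is at most
\begin{equation}\label{discard}
C\sum_{j\ge k}4^j\sqrt j\,4^{-j(D-1)}\le C8^{-k}.
\end{equation}

\begin{lemma}\label{abundant}
Almost surely, for each $\epsilon>0$ and all large $k$, the following holds. Whenever $x,y\in B(L_k/\epsilon)$ and $L_k\le d(x,y)\le32L_k$, some tunnel of rank $k$ starts in $B(x,\epsilon L_k)$ and ends in $B(y,\epsilon L_k)$.
\end{lemma}
\begin{proof}
Take a rational $\epsilon<1/4$ and cover $B(L_k/\epsilon)$ by $C_\epsilon$ balls of radius $\epsilon L_k/2$. If two of these contain points $x,y$ as in the statement, then all distances between the two balls lie in $[L_k/2,64L_k]$. The probability that no candidate of rank $k$ runs from the first to the second is thus at most $\exp(-c_\epsilon\sqrt k)$. By \eqref{discard}, the expected number of discarded candidates of rank $k$ starting in $B(2L_k/\epsilon)$ is at most $C_\epsilon\sqrt k\,8^{-k}$. Both bounds are summable, so the Borel--Cantelli lemma applies.
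\end{proof}

Let $\gamma=(z_0,\dots,z_m)$ be a tunnel of rank $k$. Its \emph{core} is the segment from $a'=z_{s_k}$ to $b'=z_{m-s_k}$, and the two remaining segments are its \emph{ramps}. The \emph{height} $\hgt(z)$ is the $d$-distance from $z$ to the core. The \emph{tube} of $\gamma$ is $U=\{\hgt\le s_k\}$, with boundary $\partial U=\{\hgt=s_k\}$.

Since $\gamma$ is a geodesic, $z_0,z_m\in\partial U$. The diameter of $U$ is at most $m$, so
\[ R\le H_k:=64KL_k\quad\text{on }U\times U. \]
Distinct tubes are disjoint. Let $X$ be the complement of the union of the sets $U\setminus\partial U$. It contains every $\partial U$.

\subsection{Building the walls}

An edge has weight $K$ unless stated otherwise. We modify the weights inside the tubes in one of two ways.

\medskip\noindent\emph{Thick walls.} Fix numbers $\phi_k(1)\ge\dots\ge\phi_k(r_k)\ge0$ with sum $H_k$. Each edge of the core gets weight $R(a',b')/d(a',b')\le K$. An edge not in $\gamma$ which joins heights $j-1$ and $j$, where $1\le j\le r_k$, gets weight $\max(K,\phi_k(j))$.

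\medskip\noindent\emph{Thin walls.} Let $O$ be the set of vertices joined to $\partial U$ by a path in $U$ that avoids the core and has length at most $C_*s_k$. It contains the ramps, except for $a'$ and $b'$. By Lemma \ref{detour} it contains every vertex of $U$ of height at least $r_*$. Let $W$ be the connected component of the core in $U\setminus O$. Edges with both ends in $W$ get weight $1/|W|$. The ramp edge at $a'$ keeps weight $K$, and the ramp edge at $b'$ gets weight $K+R(a',b')$. All other edges with exactly one end in $W$ get weight $H_k$.

\medskip
The set of tunnels is a factor of i.i.d., and both rules commute with every translation that preserves $R$. So the weights are admissible.

\begin{lemma}\label{walls}
For either kind of wall, a tube $U$ of rank $k$ has the following properties.
\begin{enumerate}
\item A path in $U$ between $x,y\in\partial U$ takes time at least $R(x,y)$.
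\item $T(z_0,z_m)\le R(z_0,z_m)+Cs_k$.
\item For $z\in U$ we have $\omega(z)\le K+CL_k(1+\hgt(z))^{-1}\mathbf 1_{\{\hgt(z)\le r_k\}}$.
\item For each $z\in U$ there is $z^*\in\partial U$ with $T(z,z^*)\le CL_k$. For thin walls, $T(z,z^*)\le Cs_k$.
\end{enumerate}
\end{lemma}
\begin{proof}
The time of $\gamma$ is at most $R(a',b')+2Ks_k+1$, which gives (2). Property (3) follows from $\phi_k(j)\le H_k/j$ for thick walls, and from $W\subset\{\hgt<r_*\}$ for thin walls. For (1), note that an edge of weight at least $K$ costs at least the $R$-distance between its ends.

\emph{Thick walls.} A path that misses $\gamma$ has only such edges. Otherwise let $z_i$ and $z_j$ be its first and last vertices on $\gamma$. If one of them is in the core, the path passes between heights $r_k$ and $0$ using no edge of $\gamma$, and pays at least $H_k\ge R(x,y)$. So assume that both are on the ramps, say with $i\le j$. For each $i\le l<j$, the portion between $z_i$ and $z_j$ uses an edge joining the spheres of radii $l$ and $l+1$ about $z_0$. That edge is $\{z_l,z_{l+1}\}$ or has weight at least $K$. Hence this portion takes at least as long as the segment of $\gamma$ from $z_i$ to $z_j$. The segment contains all or none of the core, so its time is at least $R(z_i,z_j)$. The triangle inequality gives (1). For (4), descend to the core in time at most $Ks_k+H_k$ and follow $\gamma$ to $z_0$.

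\emph{Thin walls.} For (1) we may assume that the path uses no edge of weight $H_k$. It then enters and leaves $W$ only by the two ramp edges. A stay in $W$ either ends where it began, or runs between $a'$ and $b'$. In the latter case the adjacent crossing of the ramp edge at $b'$ pays the surcharge $R(a',b')$. This gives (1).

For (4), a vertex of $W$ reaches $a'$ in time at most $1$, and then takes the ramp to $z_0$. For a vertex of $O$, the path in the definition of $O$ stays in $O$, so its edges have weight $K$. From any other vertex of $U$, a shortest path to the core meets $O$ before it meets $W$, because $W$ is a component of $U\setminus O$. So $O$ is reached in time at most $Ks_k$.
\end{proof}

\section{Proof of Theorem \ref{reduced}(i) and (ii)}\label{analysis}

We first compare $T$ and $R$ on $X$.

\begin{prop}\label{exterior}
For all $x,y\in X$ we have $R(x,y)\le T(x,y)\le Cd(x,y)$. Almost surely, for each $\epsilon>0$ and all large $k$,
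\begin{equation}\label{onescale}
T(x,y)\le R(x,y)+C\epsilon L_k\quad\text{if }x,y\in X\cap B(L_k/\epsilon)\text{ and }L_k\le d(x,y)\le32L_k.
\end{equation}
\end{prop}
\begin{proof}
A path between points of $X$ splits into edges of weight $K$ and paths in a tube with both ends on its boundary. So Lemma \ref{walls}(1) gives the lower bound.

By Lemma \ref{walls}(3), $\omega\le K+\sum_k\omega_k$, where $\omega_k$ is the sum of $CL_k(1+\hgt)^{-1}\mathbf 1_{\{\hgt\le r_k\}}$ over the tunnels of rank $k$. Since $2s_k+2r_k\le3s_k$, at most one tunnel contributes to $\omega_k$ on any ball of radius $s_k$. Group the heights dyadically and use the volume bound \eqref{tube}. The sum of $\omega_k$ over such a ball is then at most
\[ CL_ks_kr_k^{D-2}=C4^{-k(D-3)}s_k^D\le C4^{-k}s_k^D. \]
If $x\in X$, then $\omega_k$ vanishes on $B(x,s_k/2)$, while a larger ball $B(x,t)$ is covered by $C(t/s_k)^D$ balls of radius $s_k$. Thus $\av_{B(x,t)}\omega_k\le C4^{-k}$ for all $t$, and so $\av_{B(x,t)}\omega\le C$. Lemma \ref{potential} and \eqref{dyadic} now give $T\le Cd$ on $X$.

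For \eqref{onescale}, use the tunnel from Lemma \ref{abundant}. Its ends lie in $X$, so they are reached from $x$ and $y$ in time $C\epsilon L_k$. Conclude by Lemma \ref{walls}(2).
\end{proof}

Define $z^*=z$ for $z\in X$, and define $z^*$ by Lemma \ref{walls}(4) otherwise. Let $\Lambda(z)=L_k$ if $z$ is in a tube of rank $k$, and $\Lambda(z)=0$ if it is in no tube. Then $\Lambda$ is a factor of i.i.d.\ taking finite values, $d(z,z^*)\le64\Lambda(z)$, and
\begin{equation}\label{retract}
|T(x,y)-R(x,y)|\le|T(x^*,y^*)-R(x^*,y^*)|+C\Lambda(x)+C\Lambda(y).
\end{equation}

For the rest of this section $L_k=32^k$. Then almost surely
\begin{equation}\label{allscales}
\max_{x,y\in X\cap B(n)}|T(x,y)-R(x,y)|=o(n).
\end{equation}
Indeed, fix $\epsilon>0$. Pairs with $d(x,y)\le32\epsilon n$ contribute at most $C\epsilon n$. For large $n$, every other pair is covered by \eqref{onescale} for some $k$ with $\epsilon n\le L_k\le2n$.

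\begin{proof}[Proof of (i)]
Use thick walls with $\phi_k(j)$ proportional to $1/j$. Since $r_k=2^k$, we have $\phi_k(j)\le CL_k/(kj)$. Grouping heights dyadically and using \eqref{near},
\[ \E(\omega(z)-K)_+^{D-1}\le C\sum_k\sum_{i=0}^k\Big(\frac{L_k}{k2^i}\Big)^{D-1}\sqrt k\,\Big(\frac{2^i}{L_k}\Big)^{D-1}\le C\sum_kk^{5/2-D}<\infty. \]
If $R\ge cd$, all weights are at least $c$.

The law of $\Lambda(x)$ does not depend on $x$. Hence \eqref{Rlimit}, \eqref{retract} and \eqref{allscales} show that $\rho$ is the time constant. By Lemma \ref{ergodic}, the set $\{\Lambda>A\}$ almost surely has density $\Prob(\Lambda(1)>A)$, which tends to $0$ as $A\to\infty$. So $\{x:\Lambda(x)>\epsilon|x|\}$ has density zero for every $\epsilon>0$. The same three estimates now give the weak shape theorem.
\end{proof}

\begin{proof}[Proof of (ii)]
Use thin walls. For $0<p<D-1$, \eqref{near} with $r=r_*$ gives
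\[ \E(\omega(z)-K)_+^p\le C\sum_k\sqrt k\,L_k^{p-(D-1)}<\infty. \]
By \eqref{near} and the Borel--Cantelli lemma, almost surely no candidate of rank $k$ meets $B(16^k)$ once $k$ is large. For such $k$, all points $y$ in tubes of rank $k$ satisfy $s_k=8^k\le C|y|^{3/4}$. By \eqref{tube}, each point of a tube is within $d$-distance $Cs_k$ of its boundary. Together with Lemma \ref{walls}(4), this yields a finite random $C'$ such that
\begin{equation}\label{close}
T(z,z^*)\le C|z^*|^{3/4}+C',\qquad d(z,X)\le C|z|^{3/4}+C'\qquad(z\in\Gamma).
\end{equation}

Let $f_n(z)=\sigma_n(z^*)$, so that $f_n(1)\to0$. If $T(1,z)\le Mn$, then
\[ c\,d(1^*,z^*)\le T(1^*,z^*)\le T(1^*,1)+Mn+C|z^*|^{3/4}+C'. \]
Hence $|z^*|=O(n)$ and $T(z,z^*)=o(n)$, uniformly in such $z$. By \eqref{allscales} and \eqref{Rlimit}, the distortion of $f_n$ on the ball of radius $M$ in $(\Gamma,T/n)$ tends to $0$. By the second bound in \eqref{close}, the points $g$ of a bounded set are uniformly within $o(1)$ of points $f_n(x)$ with $x\in X$. These satisfy $T(1,x)/n=\rho(g)+o(1)$. So the $f_n$ are pointed Gromov--Hausdorff approximations.
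\end{proof}

\section{Restrictions on the limit}\label{restrictions}

\subsection{Arbitrary weights}

\begin{proof}[Proof of necessity in Theorem \ref{classification}]
Let $\rho$ be the time constant of stationary weights. The pseudo-metric axioms pass to the limit. For continuity, let $(g_j,h_j)\to(g,h)$. Choose increasing $n_j$ and points $x_{n_j},y_{n_j}$ whose images under $\sigma_{n_j}$ are within $1/j$ of $g_j,h_j$, and such that
\[ \Prob\big(|T(x_{n_j},y_{n_j})/n_j-\rho(g_j,h_j)|>1/j\big)<1/j. \]
Completing them to sequences $x_n\leadsto g$, $y_n\leadsto h$ shows that $\rho(g_j,h_j)\to\rho(g,h)$.

Now let $x_n\leadsto g$ and $y_n\leadsto h$. If $u_n\in N$ and $u_n\leadsto u$, then $u_nx_n\leadsto u*g$. If $a\in\Gamma$, then $ax_n\leadsto\theta_ag$. So stationarity gives left invariance and conjugation invariance. For a positive integer $m$ we have $x_{mn}\leadsto\delta_mg$, whence $\rho(\delta_mg,\delta_mh)=m\rho(g,h)$. Homogeneity follows for rational factors, and then for all factors by continuity.
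\end{proof}

\subsection{Weights in $L^{D-1,1}$}

Assume that $D\ge4$ and that $w\in L^{D-1,1}$ is $N$-stationary and $N$-ergodic. In particular $\E T\le Cd$. By Lemma \ref{ergodic} and a diagonal argument, almost surely there are $\eta_n\to0$ with $\eta_nn\to\infty$ such that, for large $n$,
\[ \av_{B(x,t)}\omega\le C\qquad\text{for all }x\in B(n/\eta_n),\ t\ge\eta_nn. \]
Define
\[ \xi_n(x)=\frac1n\sum_{z\in B(x,\eta_nn)}\frac{\omega(z)}{(1+d(x,z))^{D-1}}. \]
By Lemma \ref{potential} and \eqref{dyadic},
\begin{equation}\label{lip}
T(x,y)/n\le C\big(d(x,y)/n+\xi_n(x)+\xi_n(y)\big)\qquad(x,y\in B(n/\eta_n)).
\end{equation}
Part (3) of the next lemma is the statement that no long path is walled off.

\begin{lemma}\label{key}
Almost surely the following hold for all $M,\epsilon>0$.
\begin{enumerate}
\item $\xi_n(1)\to0$.
\item $\av_Y\xi_n\to0$, uniformly over sets $Y\subset B(Mn)$ with $|Y|\ge\epsilon n^D$.
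\item $\min_P\xi_n\to0$, uniformly over paths $P\subset B(Mn)$ whose ends are at distance at least $\epsilon n$.
\item If $w\in L^{D,1}$, then $\max_{B(Mn)}\xi_n\to0$.
\end{enumerate}
\end{lemma}
\begin{proof}
By \eqref{dyadic}, $\xi_n(1)\le C\eta_n\sup_r\av_{B(r)}\omega$, which gives (1). For $p>1$ put
\[ J_p(A)=\int_A^\infty\Big(\sup_r\av_{B(r)}\mathbf 1_{\{\omega>t\}}\Big)^{1/p}dt. \]
By the maximal inequality \eqref{maximal}, the integrand has expectation at most $C\max_q\Prob(\omega(q)>t)^{1/p}$. So if $w\in L^{p,1}$, then almost surely $J_p(A)\to0$ as $A\to\infty$.

Let $\mu$ be a probability measure on $B(Mn)$ with $\mu(B(z,t))\le M't/n$ for all $z$ and all $t\ge1$. For a finite set $F$ and $r>0$, separating the terms with $1+d(x,z)\le r$ from the others gives
\[ \sum_{z\in F}\int(1+d(x,z))^{1-D}\,d\mu(x)\le Cr+CM'|F|\,r^{2-D}/n. \]
With $r=(|F|/n)^{1/(D-1)}$, the right side is $C_{M'}\,n\,(|F|/n^D)^{1/(D-1)}$. Apply this to the sets $F=\{\omega>t\}\cap B((M+1)n)$, and use $\omega\le A+\int_A^\infty\mathbf 1_{\{\omega>t\}}dt$. We obtain
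\[ \int\xi_n\,d\mu\le CA\eta_n+C_{M,M'}J_{D-1}(A). \]
Letting $n\to\infty$ and then $A\to\infty$ shows that $\int\xi_n\,d\mu\to0$, uniformly in $\mu$.

For (2), take $\mu$ uniform on $Y$. For (3), choose one vertex of $P$ at each distance $1,\dots,\lfloor\epsilon n\rfloor$ from its initial point, and take $\mu$ uniform on these. For (4), run the same argument with $J_D$ and the bound $\sum_{z\in F}(1+d(x,z))^{1-D}\le C|F|^{1/D}$.
\end{proof}

Fix a nonprincipal ultrafilter $\mathcal U$ on the positive integers, and take limits in $n$, including $\leadsto$, along $\mathcal U$. The null sets discarded below do not depend on $\mathcal U$. Call $(x_n)$ \emph{regular} if $|x_n|=O(n)$ and $\xi_n(x_n)\to0$. By Lemma \ref{key}(2) and a diagonal argument, every point of $G_\infty$ is the limit of a regular sequence. Set
\[ \tau(g,h)=\lim T(x_n,y_n)/n\qquad\text{for regular }x_n\leadsto g,\ y_n\leadsto h. \]
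By \eqref{lip} and \eqref{compare}, $\tau$ is a well-defined pseudo-metric with $\tau(g,h)\le C\|g^{-1}*h\|$. In particular it is continuous. For arbitrary $x_n\leadsto g$ and $y_n\leadsto h$, comparison with regular sequences gives
\begin{equation}\label{irregular}
|T(x_n,y_n)/n-\tau(g,h)|\le C\big(\xi_n(x_n)+\xi_n(y_n)\big)+o(1).
\end{equation}

As in \cite{CF}, horizontal directions are handled by the subadditive ergodic theorem.

\begin{lemma}\label{horizontal}
There is a deterministic seminorm $\Phi$ on $V_1$ such that almost surely, for every $\mathcal U$, we have $\tau(g,g*v)=\Phi(v)$ for all $g\in G_\infty$ and $v\in V_1$.
\end{lemma}
\begin{proof}
Let $u,x\in N$. By Kingman's theorem, $T(x,xu^m)/m$ converges almost surely. Both $xu^m\leadsto\pi u$ and $u^m\leadsto\pi u$, so $\E T(xu^m,u^m)=o(m)$. The limit therefore does not depend on $x$. By $N$-ergodicity it is a constant $\alpha(u)$.

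Given a rational $\epsilon>0$, call $x\in N$ good if $|T(x,xu^m)-m\alpha(u)|\le\epsilon m$ for all $m\ge m_0$. Choose $m_0$ so that this has positive probability. Let $x_n\leadsto g$ and $t>0$. By Lemma \ref{ergodic}, for large $n$ the set $Y_n$ of good points of $B(x_n,\epsilon n)$ has at least $c_{\epsilon,u}n^D$ elements. Apply Lemma \ref{key}(2) to $Y_n$ and to $Y_nu^{\lfloor tn\rfloor}$. We get $x_n'\in Y_n$ such that $(x'_n)$ and $(x_n'u^{\lfloor tn\rfloor})$ are both regular. If $x'_n\leadsto g'$, then
\[ |\tau(g',g'*t\pi u)-t\alpha(u)|\le\epsilon t,\qquad\|g^{-1}*g'\|\le C\epsilon. \]
Letting $\epsilon\to0$ gives $\tau(g,g*t\pi u)=t\alpha(u)$.

The vectors $t\pi u$ are dense in $V_1$. So $\Phi(v):=\tau(g,g*v)$ depends only on $v$, and it is positively homogeneous and symmetric. The $m$-th power of $(v/m)*(v'/m)$ tends to $v+v'$, so the triangle inequality and continuity give $\Phi(v+v')\le\Phi(v)+\Phi(v')$.
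\end{proof}

\begin{lemma}\label{geodesic}
If $\tau(g,h)\ge c\|g^{-1}*h\|$ for all $g,h$, then $\Phi$ is a norm and $\tau=d_\Phi$.
\end{lemma}
\begin{proof}
Clearly $\Phi$ is a norm, and $\tau$ is bi-Lipschitz to $d_\Phi$, hence proper. We show that $\tau$ is geodesic. Let $l=\tau(g,h)>0$ and $0<\epsilon<l/2$. Take regular $x_n\leadsto g$ and $y_n\leadsto h$, and paths $P_n$ joining them in time at most $T(x_n,y_n)+1$.

Put $\psi_n(z)=\tau(g,\sigma_nz)$. The set $\{\psi_n\le l\}$ lies in $B(Mn)$ for some $M$. By \eqref{compare},
\[ |\psi_n(z)-\psi_n(z')|\le Cd(z,z')/n+o(1)\quad\text{on }B(2Mn). \]
Along $P_n$ the function $\psi_n$ goes from $o(1)$ to $l+o(1)$. So $P_n$ has a subpath on which $|\psi_n-l/2|\le\epsilon$ and whose ends are at distance at least $c\epsilon n$. By Lemma \ref{key}(3), these subpaths carry a regular sequence. Its limit $z$ satisfies
\[ \tau(g,z)+\tau(z,h)\le l,\qquad|\tau(g,z)-l/2|\le\epsilon. \]
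A proper metric space with approximate midpoints is geodesic \cite[Chapter 2]{BBI}.

Let $\zeta$ be a Lipschitz curve in $(G_\infty,d_\Phi)$. By Pansu's differentiation theorem \cite{Pansu89}, for almost every $t$ the point $\delta_{1/\epsilon}(\zeta(t)^{-1}*\zeta(t+\epsilon))$ converges, as $\epsilon\downarrow0$, to the velocity $v(t)\in V_1$. At such $t$, Lemma \ref{horizontal} gives
\[ \tau(\zeta(t),\zeta(t+\epsilon))=\epsilon\Phi(v(t))+o(\epsilon). \]
The length of a Lipschitz curve is the integral of its metric speed \cite[Theorem 2.7.6]{BBI}. So the geodesic metrics $\tau$ and $d_\Phi$ have the same Lipschitz curves and give them the same lengths. Hence they coincide.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rigidity}]
(a) Let $\rho$ be the time constant. By \eqref{unifprob}, there is a deterministic subsequence along which, almost surely, the proportion of pairs in $B(Mn)^2$ with $\Delta_n>\epsilon$ tends to $0$ for all $M,\epsilon$. This remains true in almost every $N$-ergodic component. By Jensen's inequality, almost every component is also in $L^{D-1,1}$. Work in one such component, with $\mathcal U$ containing the subsequence.

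Let $x_n\leadsto g$ and $y_n\leadsto h$. Eventually at least half of the pairs in $B(x_n,\epsilon n)\times B(y_n,\epsilon n)$ have $\Delta_n\le\epsilon$. Choose among them a pair minimizing $\xi_n(x)+\xi_n(y)$. By Lemma \ref{key}(2), this gives two regular sequences. Letting $\epsilon\to0$ shows that $\tau(g,h)=\rho(g,h)$. Now Lemma \ref{geodesic} applies.

(b) and (c). Let $c_1$ be the constant in the definition of nondegeneracy. For a rational $\epsilon'>0$, call $x\in N$ good if
\[ |\{y\in B(x,m):T(x,y)<c_1d(x,y)\}|\le\epsilon'm^D\quad\text{for all }m\ge m_0, \]
with $m_0$ chosen so that this has positive probability. Let $x_n\leadsto g$, $y_n\leadsto h$ and $\epsilon>0$. By Lemmas \ref{ergodic} and \ref{key}(2), there is a regular sequence of good points $x_n'\in B(x_n,\epsilon n)$. If $\epsilon'$ is small in terms of $g,h,\epsilon$, then at least half of the points $y\in B(y_n,\epsilon n)$ satisfy $T(x'_n,y)\ge c_1d(x'_n,y)$. Choose a regular sequence among these and let $\epsilon\to0$. We get $\tau(g,h)\ge c\|g^{-1}*h\|$. So $\tau=d_\Phi$ for every $\mathcal U$.

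Take $\rho=d_\Phi$ and return to ordinary limits. Almost surely, for each $M$,
\begin{equation}\label{final}
\Delta_n(x,y)\le C\big(\xi_n(x)+\xi_n(y)\big)+o(1)\quad\text{uniformly on }B(Mn).
\end{equation}
Otherwise an ultrafilter containing the offending indices would contradict \eqref{irregular}. With Lemma \ref{key}(4), this proves (c). With Lemma \ref{key}(1) and (2), it gives $\av_{B(n)}\Delta_n(1,\cdot)\to0$, and hence the weak shape theorem.

Finally, let $x_n\leadsto g$ and $y_n\leadsto h$ be deterministic. By \eqref{final}, the average of $T/n$ over $B(x_n,\epsilon n)\times B(y_n,\epsilon n)$ is almost surely eventually within $C\epsilon$ of $d_\Phi(g,h)$. Since $\E T\le Cd$, this average is within $C\epsilon$ of $T(x_n,y_n)/n$ in $L^1$. So $d_\Phi$ is the time constant.
\end{proof}

The same argument recovers the bounded case \cite{Boivin,CF} in the form we need.

\begin{prop}\label{bounded}
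Let $w$ be bounded, $N$-stationary and $N$-ergodic. Suppose that $w$ is bounded away from zero, or that $\Gamma$ is virtually abelian. Then the strong shape theorem holds with limit $d_\Phi$, for a deterministic seminorm $\Phi$ which is a norm in the first case.
\end{prop}
\begin{proof}
For any $D\ge1$, both \eqref{lip} and Lemma \ref{key} hold with $\xi_n$ replaced by $0$. We then have $\tau=d_\Phi$, by Lemma \ref{geodesic} in the first case and by Lemma \ref{horizontal} in the second. Conclude as in \eqref{final}.
\end{proof}

\section{Construction of the edge weights in the Carnot--Carath\'eodory case}\label{highways}

We prove Theorem \ref{reduced}(iii), where $\rho=d_\Phi$. For conjugation-invariant norms this is the result of \cite{AG}. We give a short version of the construction of \cite{HM,AG} which also covers the other cases. If $D=1$, constant weights suffice, so let $D\ge2$.

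Define $\Pi:\Gamma\to V_1$ by
\[ \Pi(x)=\frac1{|Q|}\sum_{q\in Q}\theta_q^{-1}\big(\pi(\overline{qx})-\pi(\bar q)\big). \]
Each summand is unchanged when $q$ is replaced by another element of $Nq$. It follows that $\Pi(ax)=\Pi(a)+\theta_a\Pi(x)$. Also $\Pi=\pi$ on $N$. In particular $\Pi$ is Lipschitz, and $\Pi(x)-\pi(\bar x)$ is bounded.

Let $(v_k)_{k\ge1}$ be dense in the Euclidean unit sphere of $V_1$. For each $k$ there are a simple path $P_k=(z_0=1,\dots,z_m)$ and times $0\le t_0<\dots<t_m=2^k$ such that
\[ |\Pi(z_i)-t_iv_k|_2\le C,\qquad t_{i+1}-t_i\ge1/C. \]
To see this, approximate the points $jv_k$, $0\le j\le2^k$, by nearest points of $\pi(N)$. Lift the increments to words of bounded length representing elements of $N$. Traverse these words in turn, one per unit of time, making a step or a pause at each multiple of $1/C$. Then erase loops by always jumping to the last visit to the current vertex, and let $t_i$ be the time of that visit.

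Independently for all $a\in\Gamma$ and $k\ge1$, make $aP_k$ a \emph{highway} of rank $k$ with probability $k2^{-kD}$. The expected number of highways of rank at least $k$ through a given vertex is at most $Ck2^{-k}$. A highway \emph{owns} one of its vertices if all other highways through that vertex have smaller rank. Set
\[ f(x)=\Pi(a)+t_i\theta_av_k\quad\text{if $x=az_i$ is owned by $aP_k$}, \]
and $f(x)=\Pi(x)$ if $x$ has no owner. Then $|f-\Pi|_2\le C$.

If $aP_k$ owns both $az_i$ and $az_{i+1}$, give the edge between them the weight $(t_{i+1}-t_i)\Phi(\theta_av_k)$. Give all other edges a large constant weight. Then $w(\{x,y\})\ge\Phi(f(x)-f(y))$ for every edge. The weights are admissible and bounded, and they are bounded away from zero if $\Phi$ is a norm.

By Proposition \ref{bounded}, the strong shape theorem holds with some limit $d_{\Phi'}$. Since $T(x,y)\ge\Phi(\Pi(x)-\Pi(y))-C$, we have $\Phi'\ge\Phi$. Conversely, with probability tending to $1$ there is a highway $aP_k$ with $a\in N\cap B(2^k)$. The expected total number of vertices that such highways contain but do not own is at most $Ck\cdot2^k\cdot k2^{-k}$. So with probability tending to $1$, one of them takes time at most $2^k\Phi(v_k)+k^3$. By the strong shape theorem, its time is at least $2^k\Phi'(v_k)-o(2^k)$. Hence $\Phi'(v_k)\le\Phi(v_k)+o(1)$, and $\Phi'=\Phi$. \qed

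\section{Proof of Theorem \ref{sharp}}\label{counter}

We use tunnels only at a sparse sequence of scales. Let $\Psi$ be a $\theta$-invariant norm on $V_1$, and put
\[ \rho(g,h)=\tfrac12d_\Psi(g,h)+\tfrac12\Psi(\pi h-\pi g). \]
This is a conjugation-invariant homogeneous metric with $\rho(v)=\Psi(v)$ on $V_1$. Fix $g$ with $\pi g=0$ and $d_\Psi(0,g)=1$, so that $\rho(g)=1/2$. Fix also $x_n\leadsto g$. Apply the construction of Section \ref{construction} to $\rho$, with thick walls. The weights are a factor of i.i.d., and they are bounded below by a constant $c>0$ that does not depend on $(L_k)$ or $(\phi_k)$.

\medskip\noindent\emph{Choice of the walls.} For $y>0$ let $Z^*(y)=\inf\{t\ge0:\Prob(Z>t)\le y\}$. Then $Z^*(y)>t$ exactly when $y<\Prob(Z>t)$. Put $b_k=C_12^k\sqrt k$, with $C_1$ from \eqref{near}. By Fubini's theorem and the hypothesis on $Z$, the integral of $Z^*(b_ky^{D-1})$ diverges at $y=0$. So, provided $L_k$ is large enough,
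\[ \sum_{j=1}^{r_k}Z^*\big(b_k(j/L_k)^{D-1}\big)\ge L_k\int_{1/L_k}^{16^{-k}}Z^*(b_ky^{D-1})\,dy\ge H_k. \]
Let the $\phi_k(j)$ be these summands, scaled down to have sum $H_k$.

Let $t\ge K$ and let $x$ be an end of an edge $e$. Suppose that a tunnel of rank $k$ gives $e$ a weight above $t$. Then it meets $B(x,j)$, where $j\le r_k$ is the largest index with $b_k(j/L_k)^{D-1}<\Prob(Z>t)$. By \eqref{near}, this has probability at most $2^{-k}\Prob(Z>t)$. Summing over $k$ gives $\Prob(w(e)>t)\le\Prob(Z>t)$.

\medskip\noindent\emph{Choice of the scales.} Suppose that $L_{k_0},\dots,L_k$ have been chosen. Let $w_k$ be the weights built from the candidates of rank at most $k$ alone, and let $T_k$ be their passage time. By Proposition \ref{bounded}, $w_k$ has a time constant $d_{\Phi_k}$. The lower bound in Proposition \ref{exterior} applies to $w_k$, and shows that $R-T_k$ is bounded above. Hence $d_{\Phi_k}\ge\rho$. Restricting to $V_1$ gives $\Phi_k\ge\Psi$, so $d_{\Phi_k}(0,g)\ge1$. Choose $n_k\ge L_k$ with
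\[ \Prob\big(T_k(1,x_{n_k})\ge\tfrac34n_k\big)\ge1-1/k. \]
Since all weights are at least $c$, this event depends only on the weights in $B(Cn_k)$. Now take $L_{k+1}$ large enough for the choice of the walls, and so that $s_{k+1}\ge Cn_k+65L_k$.

\medskip\noindent\emph{Two different limits.} By \eqref{near}, with probability tending to $1$ as $k\to\infty$, no candidate of any rank $j>k$ meets $B(4s_j)$. On this event the tubes of such candidates miss $B(Cn_k)$. Nor can they cause a candidate of rank at most $k$ whose tube meets $B(Cn_k)$ to be discarded. So $w=w_k$ in that ball, and
\[ \Prob\big(T(1,x_{n_k})\ge\tfrac34n_k\big)\to1. \]
On the other hand, $|x_n|/n$ has a positive limit, by Proposition \ref{bounded} for constant weights. So for large $k$ there is $n'_k$ with $2L_k\le|x_{n'_k}|\le16L_k$. By Proposition \ref{exterior}, \eqref{retract} and \eqref{Rlimit},
\[ T(1,x_{n'_k})/n'_k\to\rho(g)=\tfrac12\quad\text{in probability.} \]
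Therefore there is no time constant. \qed

\appendix

\section{Invariant metrics with a prescribed limit}\label{appmetric}

The products of $N$ and $G_\infty$ may differ, so restricting $\rho$ to $N$ need not give an invariant pseudo-metric. We correct this by a bisection argument of the kind used in Frink's metrization lemma and in Young integration.

\begin{lemma}\label{metric}
For each homogeneous pseudo-metric $\rho$ there is an $N$-invariant metric $R$ on $\Gamma$ satisfying \eqref{Rlimit}. It can be chosen so that $R\ge cd$ if $\rho$ is a metric, and so that $R$ is $\Gamma$-invariant if $\rho$ is conjugation-invariant.
\end{lemma}
\begin{proof}
Put $\ell(x,y)=\rho(\bar x^{-1}\bar y)$, with the product taken in $N$. This function is $N$-invariant. It is symmetric, since inversion is $g\mapsto-g$ for both products. By \eqref{bch}, it satisfies \eqref{Rlimit}. On bounded sets, $|\rho(g)-\rho(h)|\le C\|g^{-1}*h\|\le C|g-h|_2^{1/\nu}$. So \eqref{bch} with $t=d(x,y)+d(y,z)$ gives
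\begin{equation}\label{defect}
\ell(x,z)\le\ell(x,y)+\ell(y,z)+C\big(d(x,y)+d(y,z)\big)^{1-1/\nu}.
\end{equation}

Let $\beta=1-1/(2\nu)$, so that $\beta^2\ge1-1/\nu$. Define the size of a sequence $x_0,\dots,x_m$ to be $\sum_id(x_{i-1},x_i)^\beta$. Let $\Theta(\lambda)$ be the supremum of $\ell(x_0,x_m)-\sum_i\ell(x_{i-1},x_i)$ over sequences of size at most $\lambda$. Then $\Theta(\lambda)=0$ for $\lambda<1$.

A nonconstant sequence of size at most $\lambda$ consists of two pieces of size at most $\lambda/2$, joined by a single step. It also satisfies $\sum_id(x_{i-1},x_i)\le\lambda^{1/\beta}$. Two applications of \eqref{defect} give
\[ \Theta(\lambda)\le2\Theta(\lambda/2)+C\lambda^\beta\qquad(\lambda\ge1). \]
Since $\beta<1$, iteration yields $\Theta(\lambda)\le A\lambda$ for a constant $A$.

Let $R(x,y)$ be the infimum of $\sum_i\big[\ell(x_{i-1},x_i)+(A+1)d(x_{i-1},x_i)^\beta\big]$ over sequences from $x$ to $y$. This is an $N$-invariant metric, and for $x\ne y$,
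\[ \ell(x,y)+1\le R(x,y)\le\ell(x,y)+(A+1)d(x,y)^\beta. \]
This gives \eqref{Rlimit}. If $\rho$ is a metric, then $\ell\ge cd-C$, and so $R\ge c'd$. If $\rho$ is conjugation-invariant, replace $R$ by the $\Gamma$-invariant metric $|Q|^{-1}\sum_qR(qx,qy)$. It has the same limit, because $x_n\leadsto g$ implies $qx_n\leadsto\theta_qg$.
\end{proof}

\section{Averaging over balls}

The first estimate is the usual Riesz potential bound. We derive it from the proof of the Poincar\'e inequality by translating paths \cite{CSC}; estimates of this type underlie \cite{Boivin,Bj}. Let $D\ge2$ and put
\[ I_r(x)=\sum_{z\in B(x,r)}\omega(z)(1+d(x,z))^{1-D}. \]
Summing over dyadic annuli shows that, for $t_0\ge1$,
\begin{equation}\label{dyadic}
I_r(x)\le I_{t_0}(x)+Cr\sup_{t\ge t_0}\av_{B(x,t)}\omega,\qquad I_1(x)\le C\av_{B(x,1)}\omega.
\end{equation}

\begin{lemma}\label{potential}
For any weights, $T(x,y)\le C(I_{6r}(x)+I_{6r}(y))$, where $r=d(x,y)$ and $C$ depends only on the graph.
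\end{lemma}
\begin{proof}
For $t\ge1$, join $a,b\in B(x,t)$ by the path $a\gamma_u$, where $u=a^{-1}b\in B(2t)$. For fixed $u$ and $i$, the $i$-th vertex of this path is an injective function of $a$ with values in $B(x,3t)$. Hence
\[ \sum_{a,b\in B(x,t)}T(a,b)\le2t\,|B(2t)|\sum_{B(x,3t)}\omega. \]
So the average of $T$ over $B(x,t/2)\times B(x,t)$ is at most $Ct^{1-D}\sum_{B(x,3t)}\omega$. Sum this over those $t=r,r/2,r/4,\dots$ which are at least $1$. The last inner ball is $\{x\}$, so the triangle inequality gives $\av_{B(x,r)}T(x,\cdot)\le CI_{3r}(x)$. Since $B(x,r)\subset B(y,2r)$, the same bound at $y$ gives $\av_{B(x,r)}T(y,\cdot)\le CI_{6r}(y)$. Add the two.
\end{proof}

If $\gamma$ is a $d$-geodesic and $1\le r\le t$, then
\begin{equation}\label{tube}
|\{z\in B(x,t):d(z,\gamma)\le r\}|\le Ctr^{D-1},
\end{equation}
because $\gamma\cap B(x,2t)$ lies in a segment of length at most $4t$.

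\begin{lemma}\label{detour}
Let $D\ge3$. There are integers $r_*,C_*\ge1$ with the following property. If $\gamma$ is a $d$-geodesic, $d(x,\gamma)\ge r_*$ and $t\ge1$, then some path of length at most $C_*t$, disjoint from $\gamma$, joins $x$ to a vertex at distance at least $t$ from $\gamma$.
\end{lemma}
\begin{proof}
We may assume $t\ge r_*$. By \eqref{tube} there is $y\in B(x,Ct)$ with $d(y,\gamma)>t$. Give weight $1+H$ to the edges meeting $\gamma$, and weight $1$ to all others. By Lemma \ref{potential} and \eqref{tube} with $r=1$,
\[ T(x,y)\le C_2t+C_2Hr_*^{2-D}, \]
where the integer $C_2$ depends only on the graph. Take $r_*=C_*=2C_2$ and $H=C_*t$. Then $T(x,y)\le H$, so an optimal path avoids $\gamma$ and has length at most $H$.
\end{proof}

Finally, we record the ergodic theorem for balls with moving centers. Let $(F(x))_{x\in\Gamma}$ be an integrable $N$-stationary process. Since balls are doubling, the Wiener--Calder\'on maximal inequality \cite{Cal} gives
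\begin{equation}\label{maximal}
\Prob\Big(\sup_r\av_{B(r)}|F|>\lambda\Big)\le\frac C\lambda\max_{q\in Q}\E|F(q)|.
\end{equation}

\begin{lemma}\label{ergodic}
If $F\ge0$ is also $N$-ergodic, then almost surely, for every $M$,
\[ \av_{B(x,n)}F\to\frac1{|Q|}\sum_{q\in Q}\E F(q)\quad\text{uniformly in }x\in B(Mn). \]
\end{lemma}
\begin{proof}
Put $\tilde F(u)=\sum_qF(uq)$ for $u\in N$. The sum of $F$ over $B(x,n)$ lies between the sums of $\tilde F$ over $N\cap B(x,n\pm C)$. Taking $F=1$ shows that $|N\cap B(x,n)|\sim|B(n)|/|Q|$, uniformly in $x$. So it suffices to treat averages over $N\cap B(x,n)$ of ergodic processes indexed by $N$.

By ergodicity, any such integrable process is an $L^1$ limit of linear combinations of constants and coboundaries $u\mapsto H(ua)-H(u)$, where $a\in N$ and $H$ is bounded and stationary. The averages of a coboundary tend to $0$ uniformly in $x$, since $|B(n+|a|)\setminus B(n-|a|)|=o(n^D)$. The approximation error is controlled by \eqref{maximal}, because $B(x,n)$ occupies a proportion of $B((M+1)n)$ that is bounded below.
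\end{proof}

\end{document}
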